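\documentclass[12pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\le_{cx}}

\title{The identified set for the causal hazard ratio curve under unrestricted time-varying frailty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hazard ratio (HR) that changes during follow-up may reflect a changing treatment effect, or only selection among the survivors. The causal HR removes the selection but is not identified, and existing sensitivity analyses compute it under a time-fixed parametric frailty. We let the frailty be an arbitrary stochastic process and ask which causal HR curves can produce two given survival curves. We give a necessary and sufficient condition for every piecewise constant curve. The compatible protective constants form an interval $(0,h^*]$. Our main theorem determines $h^*$ by explicit inequalities whenever the density ratio of the two arms turns at most once, which covers proportional hazards, the change-point model of crossing hazards, and every two-period life table. A single inequality describes all compatible patterns of benefit and harm. It places the time at which an effect reverses between the widest separation of the survival curves and their crossing. We also prove that no test of a constant causal HR has power against any pair of non-crossing survival curves, even when the unspecified frailty is time-fixed. We construct confidence sets, and treat measured confounding without a rare-event approximation.
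\end{abstract}

\section{Introduction}

Studies with a time-to-event outcome are usually summarized by the hazard ratio (HR), and its course over time is often read as the course of the treatment effect. An HR that drifts towards one is taken to mean that the effect wanes. An HR that crosses one is taken to mean that benefit has turned into harm.

These readings can be wrong even in a randomized controlled trial (RCT), because the survivors in the two arms are not comparable \citep{hernan2010,aalen2015}. \citet{martinussen2020} therefore defined the causal HR, which compares hazards among those who would be alive under both treatments. \citet{axelrod2022} developed a sensitivity analysis for it. They assume that all heterogeneity is carried by one time-fixed multiplier of the hazard, the \emph{frailty}, with a known parametric distribution. Each choice of distribution yields one causal HR curve. In observational studies their formula is an approximation, which requires a rare event or weakly prognostic confounders.

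Such an analysis exhibits some explanations of the data. It cannot show that an explanation is impossible, and so it cannot establish that an observed change in the HR is real. Earlier work shows that the range of explanations is wide. Omitted risk factors attenuate Cox estimates \citep{struthers1986,hougaard1986}, frailty may itself evolve over time \citep{gjessing2003}, and \citet{post2022} express the resulting bias in a general structural model. \citet{musta2025} give two survival curves that agree both with a waning and with a strengthening effect. Bounds are available for related estimands \citep{robins1989,vikstrom2018,janvin2025}. We are not aware of a necessary and sufficient condition for a causal HR curve to agree with the data when the frailty is unrestricted.

In this paper we give such conditions. The starting point is that a constant causal HR $h$ makes the trial a randomized version of the experiment that compares two exponential distributions with rates $1$ and $h$. This links selection bias to the comparison of experiments of \citet{blackwell1953}. His criterion is not sufficient here, because the randomization must preserve the order of time. Order-preserving comparisons are classical under a monotone likelihood ratio \citep{lehmann1988}, but crossing hazards violate that condition. Our main result, Theorem~\ref{thm:constant}, solves the order-preserving problem when the likelihood ratio rises and then falls, or falls and then rises. We complement it with a criterion for all piecewise constant curves, an explicit description of the possible directions of effect, and an impossibility theorem for tests of waning.

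Section~\ref{sec:examples} poses two motivating questions and Section~\ref{sec:notation} sets up the model. Section~\ref{sec:ident} contains the identification results and Section~\ref{sec:est} turns them into confidence sets. Section~\ref{sec:revisit} answers the two questions. All proofs are in the supplementary materials (SM), which follow the references.

\section{Two motivating examples}\label{sec:examples}

The first example is a hypothetical two-year RCT. Survival after one and two years is $0.7$ and $0.5$ under control, and $0.8$ and $0.5$ under treatment. The period-specific HRs, computed from the cumulative hazards, are $0.63$ and $1.40$. Could the treatment multiply every patient's hazard by the same protective factor throughout? If so, by which factors?

The second example follows the IMvigor211 immunotherapy trial analyzed by \citet{axelrod2022}. The treated arm did worse at first and better later. Under Gamma and inverse Gaussian frailties, their estimated causal HR falls below one after about four months. What do survival curves of this shape say about the time of reversal when nothing is assumed about the frailty?

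\section{Notations, assumptions and causal estimands}\label{sec:notation}

\subsection{Notations and assumptions}

Let $T^a$ be the potential event time under treatment $a\in\{0,1\}$, in the absence of censoring. Follow-up ends at $L<\infty$, and we record $T^a=\infty$ if no event has occurred by then. The law $P_a$ of $T^a$ on $\mathcal T=[0,L]\cup\{\infty\}$ has a density $f_a$ on $[0,L]$. We write $F_a$, $S_a$, $\lambda_a$ and $\Lambda_a$ for its distribution, survival, hazard and cumulative hazard functions. Under the stable unit treatment value assumption, randomization, and independent censoring with positive probability of follow-up to $L$, the data identify the pair $P=(P_0,P_1)$. Confounders are added in Section~\ref{sec:conf}.

A \emph{frailty model} consists of a random element $U$ of an arbitrary space and jointly measurable hazards $\lambda^a(t|U)\ge0$, almost surely integrable on $[0,L]$. Given $U$, the times $T^0$ and $T^1$ are independent with these hazards. A \emph{curve} is a measurable function $h:[0,L]\to(0,\infty)$ with $\log h$ bounded. We denote by $\M(h)$ the set of pairs generated by frailty models in which
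\begin{equation}\label{eq:model}
\lambda^1(t|U)=h(t)\,\lambda^0(t|U).
\end{equation}
The process $\lambda^0(\cdot|U)$ is unrestricted. Model \eqref{eq:model} appears in \citet{martinussen2020} and \citet{post2022}. The model of \citet{axelrod2022} is the special case $\lambda^0(t|U)=V\psi(t)$ with $V$ in a parametric family.

\subsection{The causal hazard ratio and its identified set}

The ordinary HR is $HR(t)=\lambda_1(t)/\lambda_0(t)$. The causal HR is
\[
HR^C(t)=\frac{\lim_{\delta\downarrow0}\delta^{-1}\Pr(t\le T^1<t+\delta\mid T^0\ge t,T^1\ge t)}
{\lim_{\delta\downarrow0}\delta^{-1}\Pr(t\le T^0<t+\delta\mid T^0\ge t,T^1\ge t)}.
\]
Under \eqref{eq:model}, $HR^C(t)=h(t)$ for almost every $t$ at which the denominator is positive (\citealp{martinussen2020}; see Section~\ref{sm:prelim}). Conditional independence is needed only for this identity. Without it, all our results remain true as statements about the individual-level ratio $h$.

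Let $d(P,P')$ be the sum, over the two arms, of the total variation distances between $P_a$ and $P_a'$. We call $h$ \emph{compatible} with $P$ if $P$ lies in the $d$-closure $\overline\M(h)$ of $\M(h)$. The compatible curves form the \emph{identified set}.

The closure is what data can resolve \citep[cf.][]{romano2004}. With the assignment and censoring mechanisms held fixed, the laws of $n$ records under $P$ and $P'$ differ by at most $n\,d(P,P')$. So if $h$ is compatible, every level-$\alpha$ test of $\M(h)$ has power at most $\alpha$ at $P$, for every $n$. Section~\ref{sec:est} shows that an incompatible piecewise constant curve is rejected with probability tending to one.

\section{A partial identification approach}\label{sec:ident}

\subsection{General curves}

Let $h$ be a step function. Consider a grid $G$ of points $0=t_0<\dots<t_k=L$ such that $h$ equals a constant $h_j$ on each $(t_{j-1},t_j)$. Let $K_G(h)\subset\mathbb R^{2k}$ be the convex hull of the vectors $(x_j,y_j)_{j=1}^k$ given by
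\begin{equation}\label{eq:xy}
x_j=\prod_{i\le j}z_i,\qquad y_j=\prod_{i\le j}z_i^{h_i},\qquad z\in[0,1]^k .
\end{equation}
The maximum of $\sum_j(u_jx_j+v_jy_j)$ over this compact set equals $W_0(1)$, where $W_k=0$ and
\begin{equation}\label{eq:dp}
W_{j-1}(\rho)=\sup_{0<z\le1}\big\{u_jz+v_j\rho z^{h_j}+zW_j(\rho z^{h_j-1})\big\}.
\end{equation}
Indeed, $x_jW_j(y_j/x_j)$ is the supremum of the terms after the $j$th. The recursion thus has a one-dimensional state.

\begin{thm}\label{thm:general}
\begin{enumerate}
\item[(i)] A step function $h$ is compatible with $P$ if and only if
\[
\big(S_0(t_j),S_1(t_j)\big)_{j=1}^k\in K_G(h)
\]
for every such grid. It suffices to check one sequence of grids with mesh tending to zero.
\item[(ii)] Let $h$ be any curve. If $P$ is generated by a frailty model in which $\lambda^1(t|U)$ always lies between $\lambda^0(t|U)$ and $h(t)\lambda^0(t|U)$, then $h$ is compatible with $P$. Consequently, if $h'$ is compatible and $h'(t)$ lies between $1$ and $h(t)$ for all $t$, then $h$ is compatible.
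\item[(iii)] Suppose that $S_0(L)>0$ and that $HR$ is a curve. Put $\ell(x)=x-1-\log x$. Then $HR$ is compatible, and every compatible $h$ satisfies
\[
\int_0^t\ell\{HR(s)\}\,dF_0(s)\le\int_0^t\ell\{h(s)\}\,dF_0(s),\qquad 0\le t\le L .
\]
\end{enumerate}
\end{thm}

Section~\ref{sm:general} of the SM contains the proof. By part (ii), allowing each patient an effect of their own, anywhere between no effect and $h(t)$, explains nothing that the common effect $h(t)$ cannot. Part (iii) is a data processing inequality. Selection can exaggerate or reverse an effect at particular times. Accumulated from time zero on the scale $\ell$, it can only shrink the effect.

\subsection{A constant causal hazard ratio}

We now ask when all of the variation in $HR(t)$ can be attributed to selection. We consider protective constants; exchanging the arms covers harmful ones.

When $f_0>0$ and $S_0(L)>0$, define the likelihood ratio
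\[
r(t)=f_1(t)/f_0(t)\quad(0\le t\le L),\qquad r(\infty)=S_1(L)/S_0(L).
\]
We say that $r$ \emph{turns at most once} if $\mathcal T$ splits into two consecutive segments $I$ and $J$ such that $r$ is nondecreasing on $I$ and nonincreasing on $J$. The segments may come in either order, and either may be empty. A constant protective HR has this property with $J$ empty. An HR that jumps from a constant below one to a constant above one has it with $J$ last. A two-period life table has only three cells, so it always has the property.

For $0<h<1$ put $\gamma=1/(1-h)$. Let $\mu$ be the Pareto law on $[h,\infty)$ with $\mu(\rho,\infty)=(h/\rho)^\gamma$. This is the law, under rate $1$, of the likelihood ratio between exponential distributions with rates $h$ and $1$. It has mean one, and
\[
\pi(\kappa):=\int(\rho-\kappa)_+\,d\mu(\rho)=
\begin{cases}1-\kappa,&\kappa\le h,\\ (1-h)(h/\kappa)^{\gamma-1},&\kappa\ge h.\end{cases}
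\]
For $x$ in an interval $\D$, let $\nu_x$ be the tail of $\mu$ that has mean $x$, chosen as follows.
\begin{itemize}
\item If $J$ is last, then $\D=[1,\infty)$ and $\nu_x$ is $\mu$ conditioned on $[hx,\infty)$.
\item If $J$ is first, then $\D=[h,1]$ and $\nu_x$ is $\mu$ conditioned on $[h,c]$, where $c\in[h,\infty]$ is the unique value giving mean $x$. We set $\nu_h=\delta_h$.
\end{itemize}
Write $\pi_x(\kappa)=\int(\rho-\kappa)_+\,d\nu_x(\rho)$. When $J$ is last, $\pi_x(\kappa)=x\,\pi(\kappa/x)$.

\begin{thm}\label{thm:constant}
\begin{enumerate}
\item[(i)] For every $P$, the compatible constants in $(0,1]$ form an interval $(0,h^*]$, where $h^*=0$ if there are none.
\item[(ii)] Suppose that $f_0>0$, $S_0(L)>0$, and $r$ turns at most once. A constant $h\in(0,1)$ is compatible if and only if
\begin{gather}
r(t)\in\D\quad\text{for $P_0$-almost all }t\in J,\tag{A}\label{eq:A}\\
\int_I\{r(t)-\kappa\}_+\,dP_0(t)+\int_J\pi_{r(t)}(\kappa)\,dP_0(t)\le\pi(\kappa)\quad\text{for all }\kappa\ge0.\tag{B}\label{eq:B}
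\end{gather}
\item[(iii)] In the setting of (ii), let $J$ be last. Then \eqref{eq:A} and \eqref{eq:B} are also necessary and sufficient for the compatibility of any given curve that equals $h$ on $I$ and is at most one on $J$.
\end{enumerate}
\end{thm}

See Section~\ref{sm:constant} for the proof. Blackwell's criterion would use $(r-\kappa)_+$ in both integrals. Condition \eqref{eq:B} is stronger, because each event in the falling segment uses up a whole tail of $\mu$. By part (iii), once $r$ has begun its final descent, the data cannot distinguish a treatment that has stopped working from one that has become almost perfectly protective.

The number $h^*$ is identified, and it keeps a causal meaning when effects differ between patients. By Theorem~\ref{thm:general}(ii), the statement ``every patient's HR lies in $[h,1]$ at all times'' is compatible with $P$ exactly when $h\le h^*$. For a treatment that never raises anyone's hazard, $1-h^*$ is therefore the sharp lower bound on the largest individual efficacy.

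\begin{cor}\label{cor:closed}
Suppose that $f_0>0$ and $S_0(L)>0$.
\begin{enumerate}
\item[(i)] If $r$ is nondecreasing on $\mathcal T$, then $h^*=\inf_{0<t\le L}\Lambda_1(t)/\Lambda_0(t)$. In particular, $h^*$ is the Cox HR when the hazards are proportional and the treatment is protective.
\item[(ii)] Let $G=\{0,t_1,L\}$. Let $p_j$ and $q_j$, $j=1,2,3$, be the control and treated probabilities of the cells $(0,t_1]$, $(t_1,L]$ and $\{\infty\}$. Suppose that the second-period risk among survivors is at least as high under treatment as under control. Then, for $0<h<1$, the life table lies in $K_G(h)$ if and only if
\begin{equation}\label{eq:two}
q_3\ge p_3\qquad\text{and}\qquad p_2(q_2/p_2)^{\gamma}+p_3(q_3/p_3)^{\gamma}\le1 .
\end{equation}
\end{enumerate}
\end{cor}

\subsection{The direction of the effect}

Split $[0,L]$ into sets $B_-$, $B_+$ and $B_0$, each a finite union of intervals. A frailty model \emph{follows this pattern} if, for every patient, $\lambda^1\le\lambda^0$ on $B_-$, $\lambda^1\ge\lambda^0$ on $B_+$, and $\lambda^1=\lambda^0$ on $B_0$. The size of the effect may differ between patients. For $0<\varepsilon<1$, let $h_\varepsilon$ take the values $\varepsilon$, $1/\varepsilon$ and $1$ on the three sets.

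\begin{thm}\label{thm:sign}
For every $P$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $P$ is a $d$-limit of pairs generated by frailty models that follow the pattern.
\item[(ii)] $P$ lies in the closure of $\bigcup_\varepsilon\M(h_\varepsilon)$.
\item[(iii)] For all $t\in[0,L]$,
\[
\Phi(t):=\int_0^t\big\{f_0\one_{B_-}+f_1\one_{B_+}+\min(f_0,f_1)\one_{B_0}\big\}\ \ge\ \max\{F_0(t),F_1(t)\}.
\]
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sm:sign}. We call a pattern compatible when these statements hold. Substituting two-interval patterns into (iii) gives the following.

\begin{cor}\label{cor:time}
\begin{enumerate}
\item[(i)] Harm up to time $s$ followed by benefit is compatible if and only if $S_0\ge S_1$ on $[0,s]$ and $S_0(t)-S_1(t)\le S_0(s)-S_1(s)$ for all $t\in[s,L]$.
\item[(ii)] Benefit up to time $s$ followed by no effect is compatible if and only if $S_1-S_0$ is nonnegative on $[0,L]$ and nonincreasing on $[s,L]$.
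\end{enumerate}
\end{cor}

Suppose that $S_0-S_1$ increases strictly until $t_p$, decreases to zero at $t_c$, and is negative afterwards. By part (i), the identified set for the time of reversal is exactly $[t_p,t_c]$. By part (ii), a harmless treatment is certain to be still acting as long as the survival curves are moving apart. It cannot be shown to act after the last such time.

\subsection{Tests of waning}

The hypothesis that the causal HR is a constant in $[h_0,1]$ can be refuted exactly when $h^*<h_0$. The next result, proved in Section~\ref{sm:waning}, shows that some such restriction is unavoidable. This is so even for the time-fixed frailty of \citet{axelrod2022}, once its distribution is left unspecified.

\begin{thm}\label{thm:waning}
Consider the models $\lambda^a(t|V)=Vh^a\psi(t)$, where $h\in(0,1)$ is a constant and $V$ is a bounded positive variable with mean one. A pair $P$ is a $d$-limit of pairs generated by these models if and only if $S_1\ge S_0$ on $[0,L]$.
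\end{thm}

Hence, in an RCT, a test that has level $\alpha$ over these models has power at most $\alpha$ at every $P$ with $S_1\ge S_0$, at every sample size. This holds however sharply the observed HR rises, and even if it crosses one. The ambiguity in the example of \citet{musta2025} is thus present for all non-crossing survival curves. There is no conflict with the identification theorem of \citet{elbers1982}, since $h$ and the law of $V$ vary along the approximating sequence.

\subsection{Observational studies}\label{sec:conf}

Let $Z$ be a vector of confounders. Under conditional exchangeability, conditionally independent censoring and positivity, the pairs $P_z$ of conditional laws given $Z=z$ are identified. We include $Z$ in $U$. We say that $h$ is compatible with the study if models satisfying \eqref{eq:model}, with the true law of $Z$, approximate the laws of $(Z,T^0)$ and $(Z,T^1)$ in total variation.

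\begin{prop}\label{prop:conf}
A curve $h$ is compatible with the study if and only if it is compatible with $P_z$ for almost every $z$. In that case it is also compatible with the standardized pair $P=E(P_Z)$.
\end{prop}

The proof appears in Section~\ref{sm:rest}. Applied to curves estimated by inverse probability of treatment weighting (IPTW), Theorems~\ref{thm:general} and~\ref{thm:constant} therefore give valid restrictions at any event rate. Applied within strata, they are sharp. In particular, the sharp endpoint for a constant causal HR is $\operatorname{ess\,inf}_z h^*(P_z)$.

\section{Estimation}\label{sec:est}

Suppose that $\widehat S_0$ and $\widehat S_1$ are uniformly consistent on $[0,L]$. Suppose also that they come with a simultaneous band, whose half-width $\epsilon_n$ tends to zero in probability and satisfies
\begin{equation}\label{eq:band}
\liminf_{n\to\infty}\Pr\Big(\max_a\sup_{t\le L}|\widehat S_a(t)-S_a(t)|\le\epsilon_n\Big)\ge1-\alpha .
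\end{equation}
In an RCT one may use the Kaplan--Meier estimators and the largest half-width of two level $1-\alpha/2$ bands of \citet{hall1980}. In an observational study one may use IPTW curves \citep{cole2004} with any band satisfying \eqref{eq:band}.

Take nested grids with mesh tending to zero. For a step function $h$, let $G_n$ be the $n$th grid with the jumps of $h$ added. Let $\Delta_n(h)$ be the sup-norm distance from the estimated life table to $K_{G_n}(h)$. By duality,
\[
\Delta_n(h)=\max_{\|(u,v)\|_1\le1}\Big[\sum_j\{u_j\widehat S_0(t_j)+v_j\widehat S_1(t_j)\}-W_0(1)\Big].
\]
This is a concave maximization, whose objective is evaluated by \eqref{eq:dp}. Let $\mathcal C_n$ be the set of step functions with $\Delta_n(h)\le\epsilon_n$. Let $\widehat h_n$ be the supremum of the constants in $\mathcal C_n\cap(0,1]$, or zero if there are none.

\begin{prop}\label{prop:est}
With asymptotic probability at least $1-\alpha$, the set $\mathcal C_n$ contains all compatible step functions simultaneously, and hence $\widehat h_n\ge h^*$. Each incompatible step function is excluded with probability tending to one. Moreover, $\Pr(\widehat h_n>h^*+\eta)\to0$ for every $\eta>0$.
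\end{prop}

See Section~\ref{sm:rest} for the proof. No hazard is estimated, so there is no smoothing bias to affect coverage.

\section{The examples revisited}\label{sec:revisit}

\subsection{Crossing period-specific hazard ratios}

In the first example $(p_2,q_2)=(0.2,0.3)$ and $p_3=q_3=0.5$. Condition \eqref{eq:two} becomes $1.5^\gamma\le2.5$. A constant causal HR therefore explains the table exactly when
\[
h\le1-\log1.5/\log2.5\approx0.557 .
\]
At the endpoint, half of the patients are at no risk. The others survive the first year with probability $0.4$ under control and $0.4^h=0.6$ under treatment, and all of them die in the second year. Jensen's inequality $S_1\le S_0^h$ and Blackwell's criterion both give only $h\le0.626$. The value $h=0.6$ passes these two checks and is nevertheless impossible.

The same phenomenon occurs in continuous time. Let $HR(t)$ equal $h_1<1$ up to time $s\in(0,L)$ and $h_2>1$ afterwards, so that $J=(s,L]\cup\{\infty\}$. For large $\kappa$, condition \eqref{eq:B} reads $\int_Jr^\gamma\,dP_0\le1$. At $h=h_1$, the strict Jensen inequality gives
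\[
\int_Jr^\gamma\,dP_0>S_0(s)\{S_1(s)/S_0(s)\}^\gamma=1 .
\]
Thus $h^*<h_1$. A constant effect can account for the reversal only if it is strictly stronger than the early HR.

\subsection{The time of reversal}

For a stylized version of the second example, take $L=12$ months and a control hazard of $0.1$ per month. Let the HR be $1.5$ for four months and $0.5$ afterwards. The difference $S_0-S_1$ is largest at four months and changes sign at eight. By Corollary~\ref{cor:time}, an effect that turns once from harm to benefit may do so at any time from four to eight months, and at no other time.

\section{Discussion}

An unrestricted frailty can explain a great deal, but its limits can be computed. The possible directions of the effect are read from the difference between the survival curves. The weakest constant effect that explains the data is $h^*$, which reduces to the Cox HR under proportional hazards and retains an individual-level meaning when proportionality fails. For non-crossing curves, a claim of waning always rests on an outside restriction, such as a limit on the efficacy or on the heterogeneity.

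Three limitations remain. First, the explicit criterion of Theorem~\ref{thm:constant} requires that $r$ turn at most once. For other shapes, and for general step functions, we have only the convex programs of Theorem~\ref{thm:general}. Second, compatibility means reproducing $P$ to any accuracy, and the frailties needed near the boundary can be extreme. A researcher who can rule them out will obtain narrower conclusions, as in \citet{axelrod2022}. Third, the confidence sets are valid and consistent but may be conservative, and we have not studied their finite-sample performance.

\clearpage
\appendix
\section*{Description of contents in the Supplementary Materials}
\begin{itemize}
\item Section~\ref{sm:prelim} collects the standard facts that we use.
\item Section~\ref{sm:general} proves Theorem~\ref{thm:general}.
\item Section~\ref{sm:constant} proves Theorem~\ref{thm:constant} and Corollary~\ref{cor:closed}.
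\item Sections~\ref{sm:sign} and~\ref{sm:waning} prove Theorems~\ref{thm:sign} and~\ref{thm:waning}.
\item Section~\ref{sm:rest} proves Propositions~\ref{prop:conf} and~\ref{prop:est}.
\end{itemize}

\section{Preliminaries}\label{sm:prelim}

Throughout, $\mathcal E$ is a standard exponential variable, independent of everything else. Times beyond $L$ are recorded as $\infty$ unless stated otherwise. The set $\M(h)$ is convex, because a mixing label can be included in $U$. We use two standard facts.

\medskip\noindent\textbf{Fact 1.} Suppose that the finite part of the law of $X$ has a density, and that $\eta_N$ is independent of $X$ and tends to zero in probability. Then the law of $X+\eta_N$ tends to that of $X$ in total variation. This is continuity of translation in $L^1$.

\medskip\noindent\textbf{Fact 2} \citep[Section 3.A]{shaked2007}. Let $\xi$ and $\xi'$ be finite measures on $\mathbb R$ with equal mass $M$ and equal finite first moments. The following are equivalent, and are written $\xi\cx\xi'$.
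\begin{itemize}
\item $\int\phi\,d\xi\le\int\phi\,d\xi'$ for all convex $\phi$.
\item The same inequality holds for all functions $\phi(\rho)=(\rho-\kappa)_+$.
\item The quantile functions satisfy $\int_0^uQ_\xi\ge\int_0^uQ_{\xi'}$ for all $u\in[0,M]$.
\end{itemize}

We also verify that $HR^C=h$ under \eqref{eq:model}. Write $S^a(t|U)$ for the conditional survival functions. The measure $\Pr(T^a\in ds,\,T^{1-a}>T^a)$ has density $E[\lambda^a(s|U)S^0(s|U)S^1(s|U)]$. For $\delta<\eta$, its mass on $[t,t+\delta)$ differs from $\Pr(t\le T^a<t+\delta,\,T^{1-a}\ge t)$ by at most
\[
\Pr(t\le T^a<t+\delta,\ 0\le T^a-T^{1-a}<\eta).
\]
Finite ties have probability zero, so the density of this last measure decreases to zero almost everywhere as $\eta\downarrow0$. By Lebesgue's differentiation theorem,
\[
HR^C(t)=\frac{E[\lambda^1(t|U)S^0(t|U)S^1(t|U)]}{E[\lambda^0(t|U)S^0(t|U)S^1(t|U)]}=h(t)
\]
for almost every $t$ at which the denominator is positive.

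\section{Proof of Theorem~\ref{thm:general}}\label{sm:general}

\subsection{Part (i)}

Under \eqref{eq:model}, put $z_j=\exp\{-\int_{t_{j-1}}^{t_j}\lambda^0(s|U)\,ds\}$. Then $(S_0(t_j),S_1(t_j))=E(x_j,y_j)$, so the life table lies in $K_G(h)$. This set is closed, so the same holds throughout $\overline\M(h)$.

Conversely, take a point of $K_G(h)$. Its \emph{histogram pair} is the pair with these survival probabilities and with constant densities within each cell. We show that the histogram pair lies in $\overline\M(h)$.

The point equals $E(x_j,y_j)_j$ for a random $z$ with finitely many values. At the cost of an arbitrarily small change in the histogram pair, we may assume that all $z_j>0$. For small $\delta$, draw independent $\zeta_j$ uniformly from $[t_{j-1},t_j-\delta]$. Put $U=(z,\zeta)$ and
\[
\lambda^0(t|U)=\sum_j\delta^{-1}(-\log z_j)\one\{\zeta_j<t<\zeta_j+\delta\},\qquad\lambda^1=h\lambda^0 .
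\]
This model has the required cell probabilities in both arms. Given $z$ and an event in cell $j$, the event time is $\zeta_j$ plus an independent offset in $[0,\delta]$. Its law is therefore within $\delta/(t_j-t_{j-1})$ of the uniform law on the cell. Letting $\delta\to0$ proves the claim.

The histogram pairs of $P$ converge to $P$ in $d$ as the mesh tends to zero, which completes part (i). The argument also shows that
\begin{equation}\label{eq:proj}
K_G(h)\text{ is the set of life tables on $G$ of the pairs in }\overline\M(h).
\end{equation}

\subsection{Part (ii)}

Write $\lambda^1=(wh+1-w)\lambda^0$ with a measurable $w(t|U)\in[0,1]$. Given $U$, draw a time $D$ with hazard $(1-w)\lambda^0$. Take $(U,D)$ as the new frailty, with hazards
\[
h(t)^a\big[w(t|U)\lambda^0(t|U)+N\one\{t>D\}\big],\qquad a=0,1 .
\]
This model satisfies \eqref{eq:model}.

Extend $h$ by one beyond $L$ and put $\Theta_a(t)=\int_0^th^a$, a bi-Lipschitz function. Given $U$, the new event time is the minimum of two independent times. The first has hazard $h^aw\lambda^0$. The second, $D_N^a$, solves $\Theta_a(D_N^a)=\Theta_a(D)+\mathcal E/N$.

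By Fact 1, the conditional law of $D_N^a$ tends to that of $D$ in total variation as $N\to\infty$. With $D$ in place of $D_N^a$, the minimum has hazard $h^aw\lambda^0+(1-w)\lambda^0=\lambda^a$. Dominated convergence over $U$ gives $P\in\overline\M(h)$. The second statement follows from $\M(h')\subset\overline\M(h)$.

\subsection{Part (iii)}

A degenerate $U$ shows that $HR$ is compatible. Now assume \eqref{eq:model} and censor the event time $T$ at $t$. Given $U$, the likelihood ratio of treatment to control is
\[
h(T)^{\one\{T\le t\}}\exp\Big\{-\int_0^{T\wedge t}(h-1)\lambda^0\Big\}.
\]
Under control, the integral has conditional mean $E[\{h(T)-1\}\one\{T\le t\}\mid U]$. So the conditional Kullback--Leibler divergence, with control as the first argument, equals $E[\ell\{h(T^0)\}\one\{T^0\le t\}\mid U]$.

By joint convexity, the divergence between the marginal censored laws is at most $\int_0^t\ell(h)\,dF_0$. The divergence is lower semicontinuous and $\ell(h)$ is bounded, so the bound extends to $\overline\M(h)$. The same calculation with a degenerate $U$ shows that the divergence equals $\int_0^t\ell(HR)\,dF_0$. \qed

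\section{Proofs of Theorem~\ref{thm:constant} and Corollary~\ref{cor:closed}}\label{sm:constant}

By Theorem~\ref{thm:general}(ii), if a constant in $(0,1]$ is compatible, then so is every smaller positive constant. The map $(z,h)\mapsto z^h$ is continuous on $[0,1]\times(0,1]$, so $K_G(h)$ is continuous in $h$ in the Hausdorff distance. By Theorem~\ref{thm:general}(i), the compatible constants form a closed subset of $(0,1]$. This proves part (i). We now turn to parts (ii) and (iii).

\subsection{Two lemmas}

\begin{lem}\label{lem:convex}
For each $\kappa$, the function $x\mapsto\pi_x(\kappa)$ is continuous and convex on $\D$.
\end{lem}

\begin{proof}
If $J$ is last, then $\pi_x(\kappa)=\int(x\rho-\kappa)_+\,d\mu(\rho)$ and the claim is clear.

Let $J$ be first. The mean of $\mu$ on $[h,c]$ is an increasing homeomorphism from $[h,\infty]$ to $[h,1]$, which gives continuity. For $x>h$ write $m_x=d\nu_x/d\mu$, a nonincreasing function. Let $m$ be a proper convex combination of $m_{x_1}$ and $m_{x_2}$, where $h<x_1<x_2\le1$. Let $x$ be the same combination of $x_1$ and $x_2$. Then $m_x$ is constant on some bounded interval $[h,c]$ and zero beyond it.

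Since $m$ is nonincreasing, there is $c'\in[h,c]$ such that $m-m_x$ is nonnegative outside $[c',c]$ and nonpositive on $(c',c)$. Let $\phi=(\cdot-\kappa)_+$. Let $e$ be the affine function that agrees with $\phi$ at $c'$ and $c$, or a supporting line at $c$ if $c'=c$. Then $(\phi-e)(m-m_x)\ge0$ almost everywhere. The measures $m\mu$ and $m_x\mu$ have the same mass and mean, so $\int\phi\,m\,d\mu\ge\int\phi\,m_x\,d\mu$. This is convexity on $(h,1]$, and continuity extends it to $\D$.
\end{proof}

The second lemma is the classical monotone likelihood ratio case \citep{blackwell1953,lehmann1988}. We include a proof by successive chords, in the spirit of \citet{chacon1976}.

\begin{lem}\label{lem:chord}
Let $\mu'$ be a finite atomless measure on $(0,\infty)$. Suppose that $\sum_{j=1}^lp_j\delta_{r_j}\cx\mu'$, where $p_j>0$ and $r_1\le\dots\le r_l$. Then there are functions $g_j\ge0$ with $\sum_jg_j=1$ such that every tail sum $\sum_{i>j}g_i$ is nondecreasing and
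\[
\int g_j\,d\mu'=p_j,\qquad\int\rho\,g_j(\rho)\,d\mu'(\rho)=p_jr_j .
\]
\end{lem}

\begin{proof}
Let $M$ be the common mass, and replace $\rho$ by $u=\mu'(0,\rho]\in[0,M]$. Under $\mu'$, the variable $u$ is distributed according to Lebesgue measure. Under $\rho\,d\mu'$, it has distribution function $\Gamma(u)=\int_0^uQ_{\mu'}$. Let $\Pi$ be the convex polygonal function that starts at the origin and has edges of widths $p_j$ and slopes $r_j$. By Fact 2, $\Gamma\le\Pi$, with equality at $0$ and $M$.

Take an edge of $\Pi$ over $[u_1,u_2]$, and let $e\le\Pi$ be the line through it. We have $\Gamma\le e$ on $[u_1,u_2]$, and $\Gamma\ge e$ at $0$ and $M$. Let $\underline u$ be the last zero of $\Gamma-e$ in $[0,u_1]$, and $\overline u$ its first zero in $[u_2,M]$. Then $\Gamma\le e$ on $[\underline u,\overline u]$.

Whenever $u$ falls in $[\underline u,\overline u]$, replace it by an independent uniform draw from that interval. This randomization is stochastically increasing and preserves Lebesgue measure. It replaces $\Gamma$ by $e$ on the interval and leaves $\Gamma$ unchanged elsewhere. The new $\Gamma$ is continuous, lies between the old $\Gamma$ and $\Pi$, and equals $\Pi$ on the chosen edge.

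After treating every edge we have $\Gamma=\Pi$. Let $g_j(\rho)$ be the probability that the final $u$ lies under the $j$th edge. A composition of stochastically increasing kernels is stochastically increasing, so these functions have the stated properties.
\end{proof}

\subsection{Reduction to a life table}

Consider grids for which each cell lies in $I$ or in $J$, up to an endpoint. Number the cells $1,\dots,k+1$, the last being $\{\infty\}$, and use $I$ and $J$ also for the two sets of indices. Let $p_j>0$ and $q_j$ be the cell probabilities, and put $r_j=q_j/p_j$. Each $r_j$ is a $P_0$-average of $r$, so the $r_j$ are nondecreasing on $I$ and nonincreasing on $J$. The grid versions of \eqref{eq:A} and \eqref{eq:B} are
\begin{equation}\label{eq:grid}
r_j\in\D\ \ (j\in J),\qquad\xi:=\sum_{j\in I}p_j\delta_{r_j}+\sum_{j\in J}p_j\nu_{r_j}\cx\mu .
\end{equation}
Here we used Fact 2 and the fact that $\xi$ has mass one and mean one.

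By Lemma~\ref{lem:convex} and Jensen's inequality, \eqref{eq:A} and \eqref{eq:B} imply \eqref{eq:grid} on every such grid. Conversely, along nested grids with mesh tending to zero, the cell ratios converge to $r$ almost everywhere. If \eqref{eq:grid} holds on all of them, then closedness of $\D$ gives \eqref{eq:A}, and Fatou's lemma gives \eqref{eq:B}.

Let $\tilde h$ equal $h$ on $I$. On $J$, let it equal $h$ if $J$ is first, and an arbitrary constant in $(0,1]$ if $J$ is last. We prove that
\begin{equation}\label{eq:goal}
\text{the life table lies in }K_G(\tilde h)\iff\eqref{eq:grid}\text{ holds}.
\end{equation}
With Theorem~\ref{thm:general}(i), this gives part (ii). It also gives part (iii). Indeed, a curve as in (iii) lies between the version of $\tilde h$ that equals $1$ on $J$ and a version that equals a small constant on $J$. By Theorem~\ref{thm:general}(ii), compatibility of the first version implies that of the curve, which implies that of the second version.

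Set $x_0=y_0=1$ and $x_{k+1}=y_{k+1}=0$. The left side of \eqref{eq:goal} says that, for some random $z$ in \eqref{eq:xy},
\begin{equation}\label{eq:cells}
p_j=E(x_{j-1}-x_j),\qquad q_j=E(y_{j-1}-y_j),\qquad j=1,\dots,k+1 .
\end{equation}
For $c\in[h,\infty]$, direct integration gives
\begin{equation}\label{eq:pareto}
\int_c^\infty\rho\,d\mu(\rho)=\mu(c,\infty)^h .
\end{equation}
Define thresholds $h=c_0\le c_1\le\dots\le c_{k+1}=\infty$ by $\mu(c_j,\infty)=x_j$. By \eqref{eq:pareto}, the numbers $x_{j-1}-x_j$ and $y_{j-1}-y_j$ are the mass and the first moment of $\mu$ on $(c_{j-1},c_j]$. This holds for every $j\in I$, and for every $j$ when $\tilde h\equiv h$.

\subsection{Necessity}

Assume \eqref{eq:cells}. Let $\Omega=\bigcup_{j\in J}(c_{j-1},c_j]$. This random set is an upper tail of $\mu$ if $J$ is last, and a lower tail if $J$ is first. Let $w=\mu(\Omega)$, and let $\bar\rho\in\D$ be the mean of $\mu$ on $\Omega$, with $\bar\rho=1$ if $w=0$. The restriction of $\mu$ to $\Omega$ is then $w\nu_{\bar\rho}$. Subtracting the cells of $I$ from the totals gives
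\[
\sum_{j\in J}(x_{j-1}-x_j)=w,\qquad\sum_{j\in J}(y_{j-1}-y_j)=w\bar\rho .
\]

For every initial block $J'$ of $J$ we claim that
\begin{equation}\label{eq:block}
\sum_{j\in J'}(y_{j-1}-y_j)\le\bar\rho\sum_{j\in J'}(x_{j-1}-x_j).
\end{equation}
If $J$ is first, then $J'$ corresponds to a lower part of $\Omega$, on which the mean of $\mu$ is at most $\bar\rho$. If $J=\{l+1,\dots,k+1\}$ is last, then $y_l=\bar\rho x_l$. Since $z^{\tilde h}\ge z$, we have $y_j\ge\bar\rho x_j$ for all $j>l$, and \eqref{eq:block} follows by telescoping.

Fix $b\in\mathbb R$. The $r_j$ are nonincreasing on $J$, so $J'=\{j\in J:r_j>b\}$ is an initial block. By \eqref{eq:cells} and \eqref{eq:block},
\[
\sum_{j\in J}p_j(r_j-b)_+=\sum_{j\in J'}(q_j-bp_j)
\le E\Big[(\bar\rho-b)\sum_{j\in J'}(x_{j-1}-x_j)\Big]\le E[w(\bar\rho-b)_+].
\]
The measures $\sum_{j\in J}p_j\delta_{r_j}$ and $E[w\delta_{\bar\rho}]$ have the same mass and first moment. By Fact 2, the first is below the second in convex order. Applying this to the distance from $\D$ shows that $r_j\in\D$ for $j\in J$.

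By Lemma~\ref{lem:convex}, the function $x\mapsto\pi_x(\kappa)$ is an increasing limit on $\D$ of finite maxima of affine functions. Hence
\[
\sum_{j\in J}p_j\pi_{r_j}(\kappa)\le E[w\,\pi_{\bar\rho}(\kappa)]=E\int_\Omega(\rho-\kappa)_+\,d\mu .
\]
For $j\in I$ we have
\[
p_j(r_j-\kappa)_+=\Big(E\int_{c_{j-1}}^{c_j}(\rho-\kappa)\,d\mu\Big)_+\le E\int_{c_{j-1}}^{c_j}(\rho-\kappa)_+\,d\mu .
\]
Adding these inequalities gives $\int(\rho-\kappa)_+\,d\xi\le\pi(\kappa)$, which proves \eqref{eq:grid}.

\subsection{Sufficiency}

Assume \eqref{eq:grid}.

\emph{Step 1: the tails fit under $\mu$.} If $J$ is first, then no $r_j$ with $j\in J$ equals $h$. Otherwise $\int(\kappa-\rho)_+\,d\xi\ge p_j(\kappa-h)$, whereas $\int(\kappa-\rho)_+\,d\mu=o(\kappa-h)$ as $\kappa\downarrow h$. So in both cases we may define
\[
m_j=p_j\,d\nu_{r_j}/d\mu\quad(j\in J),\qquad m=\sum_{j\in J}m_j .
\]
These are step functions. They are nondecreasing if $J$ is last, and nonincreasing if $J$ is first.

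Choose a nonnegative convex $\phi$, with $0<\int\phi\,d\mu<\infty$, that vanishes wherever $m$ is below its maximum. If $J$ is last, take $(\rho-\kappa)_+$ with $\kappa$ large. If $J$ is first, take $(\kappa-\rho)_+$ with $\kappa$ slightly above $h$. Then
\[
(\max m)\int\phi\,d\mu\le\int\phi\,d\xi\le\int\phi\,d\mu ,
\]
so $m\le1$.

\emph{Step 2: a monotone kernel.} The measure $\mu'=(1-m)\mu$ is nonnegative. Subtracting $m\mu$ from both sides of \eqref{eq:grid} gives $\sum_{j\in I}p_j\delta_{r_j}\cx\mu'$. Take the functions $g_j$ of Lemma~\ref{lem:chord} and put $m_j=(1-m)g_j$ for $j\in I$. If $I$ is empty, then $m=1$ almost everywhere and nothing is needed. Now $\sum_{j=1}^{k+1}m_j=1$, and
\begin{equation}\label{eq:moments}
\int m_j\,d\mu=p_j,\qquad\int\rho\,m_j(\rho)\,d\mu(\rho)=q_j\qquad\text{for all }j .
\end{equation}

Each tail sum $M_j=\sum_{i>j}m_i$ is nondecreasing, as we now check.
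\begin{itemize}
\item Let $J$ be last. A tail sum contained in $J$ is a sum of nondecreasing functions. For the other tail sums, $1-M_j=(1-m)\sum_{i\le j}g_i$ is a product of nonnegative nonincreasing functions.
\item Let $J$ be first. For $j\in J$, the function $1-M_j$ is a sum of nonincreasing functions. For $j\in I$, the function $M_j=(1-m)\sum_{i>j}g_i$ is a product of nonnegative nondecreasing functions.
\end{itemize}

\emph{Step 3: the frailty.} Draw $\omega$ uniformly from $(0,1)$. For $j=1,\dots,k$ set $c_j=\inf\{\rho\ge h:M_j(\rho)>\omega\}$, with $\inf\emptyset=\infty$. These thresholds are nondecreasing in $j$, and $\Pr(c_j<\rho)=M_j(\rho)$ for all but countably many $\rho$. Put $x_j=\mu(c_j,\infty)$ and $z_j=x_j/x_{j-1}$, with $0/0=1$. By \eqref{eq:pareto} and Fubini's theorem,
\[
Ex_j=\int M_j\,d\mu,\qquad Ex_j^h=\int\rho\,M_j(\rho)\,d\mu(\rho).
\]
Together with \eqref{eq:moments}, this is \eqref{eq:cells} for $\tilde h\equiv h$.

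\emph{Step 4: other values of $\tilde h$.} Let $J=\{l+1,\dots,k+1\}$ be last. Then $M_l(\rho)=\sum_{j\in J}p_jr_j^\gamma\one\{\rho\ge hr_j\}$. On the event $\{c_l<\infty\}$ we can therefore draw a label $j^*\in J$ such that $c_l=hr_{j^*}$ and $\Pr(j^*=j)=p_jr_j^\gamma$. Off this event, $x_l=y_l=0$.

Keep $z_1,\dots,z_l$. For $l<i\le k$, set $z_i=0$ if $i=j^*$ and $z_i=1$ otherwise. When $j^*=j$ we have $x_l=r_j^{-\gamma}$ and $y_l=r_j^{1-\gamma}$, and all of this probability goes to cell $j$ in both arms. So cell $j$ receives $p_j$ and $p_jr_j=q_j$, whatever the value of $\tilde h$ on $J$. This proves \eqref{eq:goal} and the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:closed}}

For (i), take $J$ empty. The integrated quantile function of $\mu$ is the convex function $1-(1-u)^h$. That of $r(T^0)$ equals $F_1(t)$ at $u=F_0(t)$ and is linear on $[F_0(L),1]$. By Fact 2, condition \eqref{eq:B} is equivalent to $S_1\le S_0^h$ on $[0,L]$, which gives the formula for $h^*$. Under proportional hazards with ratio $h_1<1$, we have $r=h_1S_0^{h_1-1}$ on $[0,L]$ and $r(\infty)=S_0(L)^{h_1-1}$, so $r$ is nondecreasing.

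For (ii), the hypothesis says that $r_2\ge r_3$. Apply \eqref{eq:goal} to the histogram pair, with $I=\{1\}$ and $J=\{2,3\}$. The two inequalities in \eqref{eq:two} say that $r_2,r_3\in\D$ and that $m\le1$. They are necessary by Step 1. Conversely, if they hold, then $(1-m)\mu$ is a nonnegative measure with mass $p_1$ and first moment $q_1$. Jensen's inequality gives $p_1\delta_{r_1}\cx(1-m)\mu$, which is \eqref{eq:grid}. \qed

\section{Proof of Theorem~\ref{thm:sign}}\label{sm:sign}

Clearly (ii) implies (i).

\subsection{Statement (i) implies (iii)}

Let $a(s)=0$ on $B_-$ and $a(s)=1$ on $B_+$. On $B_0$, let $a(s)$ select the arm in which $P$ has the smaller density. In any model that follows the pattern, $\lambda^{a(s)}(s|U)$ equals $\bar\lambda(s|U):=\max_a\lambda^a(s|U)$. Hence, for $a=0,1$,
\[
\int_0^t\lambda^{a(s)}(s|U)S^{a(s)}(s|U)\,ds\ge\int_0^t\bar\lambda(s|U)e^{-\int_0^s\bar\lambda}\,ds
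=1-e^{-\int_0^t\bar\lambda}\ge1-S^a(t|U).
\]
Averaging over $U$ shows that the model's pair $P'$ satisfies $\int_0^tf'_{a(s)}(s)\,ds\ge F'_a(t)$. With $a(\cdot)$ held fixed, both sides are $d$-continuous. Letting $P'\to P$ gives (iii).

\subsection{Statement (iii) implies (ii)}

\emph{Step 1: a coupling.} Let $\sigma$ be the first time at which $\Phi=1$, or $L$ if there is none. Put $\omega=1-\Phi(\sigma)$. Let $\alpha_0$, $\alpha_1$ and $\alpha_=$ be the measures on $[0,\sigma]$ with densities $f_0\one_{B_-}$, $f_1\one_{B_+}$ and $\min(f_0,f_1)\one_{B_0}$. Define
\[
\beta_a=P_a-\alpha_a-\alpha_=-\omega\delta_\infty .
\]
These measures are nonnegative, because $\omega>0$ forces $\sigma=L$, and then $\omega\le S_a(L)$ by (iii).

The measure $\beta_{1-a}$ has the same mass as $\alpha_a$. For $t\le\sigma$,
\[
\alpha_a[0,t]-\beta_{1-a}[0,t]=\Phi(t)-F_{1-a}(t)\ge0 .
\]
For $t>\sigma$ the left side is also nonnegative, because $\alpha_a[0,t]$ is then the full mass. So the quantile coupling of $\alpha_a$ and $\beta_{1-a}$ places the time in arm $a$ no later than the time in the other arm.

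Add these two couplings, and place $\alpha_=+\omega\delta_\infty$ on the diagonal. We obtain a pair $U=(\tau_0,\tau_1)$ with marginals $P_0$ and $P_1$. Almost surely, one of three cases holds: $\tau_0=\tau_1$; or $\tau_0<\tau_1$ with $\tau_0\in B_-$; or $\tau_1<\tau_0$ with $\tau_1\in B_+$.

\emph{Step 2: hazards.} Let $\delta=N^{-1/2}$, $\chi_\tau(t)=N\one\{\tau<t\le\tau+\delta\}$ and $\chi_\infty=0$. In the three cases, respectively, take $(\lambda^0,\lambda^1)$ to be
\[
(\chi_{\tau_0},\ \chi_{\tau_0}),\qquad
(\chi_{\tau_1}+\chi_{\tau_0}\one_{B_-},\ \chi_{\tau_1}),\qquad
(\chi_{\tau_0},\ \chi_{\tau_0}+\chi_{\tau_1}\one_{B_+}).
\]
This model follows the pattern. With probability tending to one as $N\to\infty$, neither $\tau_a$ lies within $\delta$ of an endpoint of the intervals in the pattern, and the two times are either equal or more than $\delta$ apart. On this event, the law of $T^a$ given $U$ is within $e^{-N\delta}$ of the law of $\tau_a+\mathcal E/N$. By Fact 1, the generated pairs converge to $P$.

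\emph{Step 3: a common effect.} Fix $N$. Replace $\lambda^1$ by $\max(\lambda^1,\varepsilon\lambda^0)$ on $B_-$, and $\lambda^0$ by $\max(\lambda^0,\varepsilon\lambda^1)$ on $B_+$. Each hazard increases by at most $2N\varepsilon$, so each law changes by at most $2NL\varepsilon$ in total variation. Now $\lambda^1$ lies between $\lambda^0$ and $h_\varepsilon\lambda^0$. By Theorem~\ref{thm:general}(ii), the new pair lies in $\overline\M(h_\varepsilon)$. Let $\varepsilon\to0$ and then $N\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:waning}}\label{sm:waning}

Each of the models has $S_1\ge S_0$, and this inequality is preserved in the limit. For the converse, we use the representation of a frailty model as a location model on a transformed time scale \citep[cf.][]{ridder1990}.

\emph{Step 1: regularization.} Replace $P$ by its histogram pair on a fine grid, which preserves $S_1\ge S_0$. Mix it, with a small weight, with the pair whose densities on $[0,L]$ are $f_0=1/(2L)$ and $f_1=1/(4L)$. We may thus assume that the densities are positive step functions, that $S_1>S_0$ on $(0,L]$, and that $S_0(L)>0$. Extend both laws to $(0,\infty)$ by $S_a(t)=S_a(L)e^{-(t-L)}$ for $t>L$. It suffices to approximate the extended laws.

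\emph{Step 2: a time scale on which treatment is a shift.} The map $q=F_1^{-1}\circ F_0$ is an increasing, locally bi-Lipschitz bijection of $(0,\infty)$ with $q(t)>t$. It has no fixed point, so its iterates $q^{i}(1)$ tend to $\infty$ as $i\to\infty$ and to $0$ as $i\to-\infty$.

Let $g$ be the increasing affine map from $[1,q(1)]$ onto $[0,1]$, and extend it by $g\{q(t)\}=g(t)+1$. Then $g$ is an increasing, locally bi-Lipschitz bijection from $(0,\infty)$ to $\mathbb R$. Let $X$ have the law of $g(T^0)$. Then $X$ has a density, and $g(T^1)$ has the law of $X+1$. Conditioning $X$ on a large compact interval changes both laws arbitrarily little, so we may assume that $X$ is bounded.

\emph{Step 3: the model.} For $b>0$ put
\[
V=e^{-bX},\qquad\Psi(t)=e^{bg(t)},\qquad h=e^{-b}.
\]
The function $\Psi$ is increasing and locally Lipschitz on $(0,\infty)$, with $\Psi(0+)=0$. Hence $\Psi(t)=\int_0^t\psi$ with $\psi=\Psi'$. The event time $\widetilde T^a$ with hazard $Vh^a\psi$ solves $Vh^a\Psi(\widetilde T^a)=\mathcal E$, that is,
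\[
g(\widetilde T^a)=X+a+b^{-1}\log\mathcal E .
\]
By Fact 1, the law of $\widetilde T^a$ tends to that of $g^{-1}(X+a)$ in total variation as $b\to\infty$. Finally, divide $V$ by its mean and multiply $\psi$ by the same number. \qed

\section{Proofs of Propositions~\ref{prop:conf} and~\ref{prop:est}}\label{sm:rest}

\subsection{Proposition~\ref{prop:conf}}

When the law of $Z$ is fixed, the summed total variation distance between the joint laws is $E\,d(P_Z,P'_Z)$. In a model satisfying \eqref{eq:model}, the pair $P'_Z$ is a conditional average of members of $\M(h)$. It therefore lies in the closed convex set $\overline\M(h)$. So compatibility with the study implies $E\,d(P_Z,\overline\M(h))=0$.

Conversely, $\M(h)$ is a subset of a separable $L^1$ space and so has a countable dense subset. Given $\eta>0$, use in stratum $z$ a model for the first member of this subset that lies within $\eta$ of $P_z$. The choice is measurable, and the combined model has error at most $\eta$. The last statement again holds because $\overline\M(h)$ is closed and convex. \qed

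\subsection{Proposition~\ref{prop:est}}

On the event in \eqref{eq:band}, Theorem~\ref{thm:general}(i) gives $\Delta_n(h)\le\epsilon_n$ for every compatible step function $h$.

If $h$ is incompatible, then by Theorem~\ref{thm:general}(i) the true life table has positive distance from $K_{G_{n_0}}(h)$ for some $n_0$. By \eqref{eq:proj}, this distance does not decrease when the grid is refined. Uniform consistency and $\epsilon_n\to0$ then give $\Pr\{\Delta_n(h)>\epsilon_n\}\to1$.

Finally, for constants $h\le h'\le1$, Theorem~\ref{thm:general}(ii) and \eqref{eq:proj} give $K_G(h')\subset K_G(h)$. So when $h^*+\eta<1$, excluding the constant $h^*+\eta$ excludes all constants in $[h^*+\eta,1]$. When $h^*+\eta\ge1$ there is nothing to prove. \qed

\end{document}
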